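\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\As}{\mathscr{A}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\R}{\mathbf{R}}

\begin{document}

\title{Berkovich spaces are angelic, by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of a theorem of J.~Poineau: every Berkovich analytic space is Fr\'echet--Urysohn, and every subset of a paracompact one is angelic. The base field is arbitrary and stays fixed throughout. The only algebraic input is that $d+1$ vectors in a space of dimension~$d$ are linearly dependent.

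\medskip
\noindent\textsc{R\'esum\'e.}
Nous donnons une preuve courte et \'el\'ementaire d'un th\'eor\`eme de J.~Poineau : tout espace de Berkovich est de Fr\'echet--Urysohn et, s'il est paracompact, ses parties sont ang\'eliques. Le corps de base est quelconque et reste fixe. Le seul ingr\'edient alg\'ebrique est que $d+1$ vecteurs d'un espace de dimension~$d$ sont li\'es.
\end{abstract}

\maketitle

\section{Introduction}

The analytic spaces of V.~Berkovich are locally compact, so that cluster points are easy to produce in them. In dynamics and elsewhere, one usually needs a convergent sequence instead. This is a real difficulty, because over a large field a point need not have a countable basis of neighbourhoods.

J.~Poineau removed this difficulty in~\cite{Poineau}. He proved that, over any complete non-Archimedean field, every analytic space is Fr\'echet--Urysohn: the closure of a subset consists of the limits of its sequences. He deduced that compact subsets are sequentially compact and that all subsets of a paracompact analytic space are angelic. We give here a new proof of these statements, in the same generality.

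Before~\cite{Poineau}, sequential compactness had been studied by N.~Ma\"{\i}netti~\cite{Mainetti}, and C.~Favre~\cite{Favre} had treated fields of Laurent series by means of Riemann--Zariski spaces. Poineau's proof descends the points of a polydisc to small subfields, over which the polydisc is metrizable, and then lifts a convergent sequence back. The descent rests on a study of Abhyankar points and Shilov boundaries. The lifting rests on the multiplicativity of tensor norms over an algebraically closed field, obtained through graded reductions and a graded Nullstellensatz. That multiplicativity theorem has since been reproved by I.~Ben Yaacov~\cite{BYtensor}, using quantifier elimination, and by M.~Temkin and G.~Zutler~\cite{TZ}. Both the descent and the lifting are of independent interest, but we shall need neither.

\medskip

An example shows what can take the place of metrizability. Let $k$ be an uncountable, trivially valued field. Every neighbourhood of the Gauss point of the unit disc contains all but finitely many rational points, so this point has no countable basis of neighbourhoods. Nevertheless, every sequence of distinct rational points tends to it, since a non-zero polynomial of degree~$d$ has at most $d$ roots. Uncountably many polynomials are thus controlled at once, one degree at a time.

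Our proof also works one degree at a time. Let $x$ lie in the closure of a subset~$A$ of an affinoid space. Suppose that $a_1,\dots,a_{n-1}\in A$ have been chosen. Up to a small error, polynomials of bounded degree and norm show only finitely many patterns of absolute values at $x,a_1,\dots,a_{n-1}$. We keep one polynomial for each pattern, and we choose $a_n\in A$ close to~$x$ on all the polynomials kept so far. If $(a_n)$ did not tend to~$x$, we would find an infinite array of absolute values that are close to one number on and above the diagonal, and to another number below it. A linear relation between the polynomials rules this out.

This way of choosing a sequence is borrowed from functional analysis. It belongs to the theory of A.~Grothendieck's double limit condition~\cite{Grothendieck}. In particular, S.~Simons~\cite{Simons} showed that, under this condition, pointwise limits are limits of sequences; see also \cite{Whitley}, \cite{Pryce} and~\cite{Floret}. The idea that the condition should hold here comes from two papers of Ben Yaacov. In~\cite{BYmvf}, he proves that the continuous theory of algebraically closed metric valued fields is stable. In~\cite{BYgro}, he reads stability as Grothendieck's condition and draws consequences for sequences of types. What we add is a direct proof of the interchange of limits, from a linear relation, and the observation that Poineau's theorem follows. None of the results just quoted is used below.

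Section~\ref{sec:alg} contains the lemma on the interchange of limits. In Section~\ref{sec:spectra}, we construct the sequence, which settles the affinoid case. Section~\ref{sec:topo} passes to arbitrary analytic spaces and to angelicity, by general topology alone.

\medskip
\noindent\textbf{Notation}
\smallskip

We fix a field~$k$, complete for an ultrametric absolute value, which may be trivial. A \emph{seminorm} on a $k$-vector space~$E$ is a map $p\colon E\to\R_+$ such that $p(\lambda f)=|\lambda|\,p(f)$ and $p(f+g)\le\max(p(f),p(g))$ for all $\lambda\in k$ and $f,g\in E$. The maximum of an empty family is~$0$.

Banach algebras are commutative and unital. The spectrum $\Mc(\As)$ of a Banach $k$-algebra $(\As,\|\cdot\|)$ is the set of its bounded multiplicative seminorms, with the topology of pointwise convergence. We write $f\mapsto|f(x)|$ for the seminorm given by a point~$x$. It satisfies $|f(x)|\le\|f\|$. The spectrum is compact and Hausdorff (\cite{Ber90}, Theorem~1.2.1).

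Analytic spaces are those of~\cite{Ber93}, \S\S1.1--1.2. They are not assumed to be good, strict or Hausdorff. We use only the following two facts, which are part of the definitions.
\begin{enumerate}
\item[(A)] Every point~$x$ of a $k$-analytic space has a neighbourhood $V_1\cup\dots\cup V_s$, where each subspace~$V_i$ contains~$x$ and is homeomorphic to the spectrum of a $k$-affinoid algebra.
\item[(B)] A $k$-affinoid algebra is a Banach quotient of some $k\{r_1^{-1}T_1,\dots,r_q^{-1}T_q\}$. In particular, the image of $k[T_1,\dots,T_q]$ is dense in it.
\end{enumerate}

\section{A result of ultrametric linear algebra}\label{sec:alg}

This section contains all the algebra that we need.

\begin{lem}\label{lem:limits}
Let $E$ be a finite-dimensional $k$-vector space. Let $(f_n)_{n\ge0}$ be a sequence in~$E$, let $(p_m)_{m\ge0}$ be a sequence of seminorms on~$E$, and let $\alpha,\beta\in\R_+$. Assume that
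\[
\lim_{\substack{m,n\to\infty\\ m\ge n}}p_m(f_n)=\alpha
\qquad\text{and}\qquad
\lim_{\substack{m,n\to\infty\\ m<n}}p_m(f_n)=\beta .
\]
Then $\alpha=\beta$.
\end{lem}

\begin{proof}
Let $d=\dim E$. For every $n\ge1$, the vectors $f_n,\dots,f_{n+d}$ satisfy a non-trivial linear relation. Dividing it by a coefficient of largest absolute value, we get
\[
\sum_{i=0}^d c_{n,i}\,f_{n+i}=0,\qquad \max_{0\le i\le d}|c_{n,i}|=1 .
\]
Hence, for all $j\in\{0,\dots,d\}$ and $m\ge0$,
\begin{equation}\label{eq:ultra}
|c_{n,j}|\,p_m(f_{n+j})\le\max_{i\ne j}\ |c_{n,i}|\,p_m(f_{n+i}).
\end{equation}

Choose an infinite set~$N$ of integers~$n$ along which $(|c_{n,0}|,\dots,|c_{n,d}|)$ converges in $[0,1]^{d+1}$. The limit $(\gamma_0,\dots,\gamma_d)$ satisfies $\max_i\gamma_i=1$. Let $u$ be the first index and $v$ the last index for which $\gamma_i=1$. Choose $\theta\in[0,1)$ such that $\gamma_i\le\theta$ whenever $i<u$ or $i>v$.

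Take $j=u$ and $m=n+u$ in~\eqref{eq:ultra}, and let $n$ tend to infinity in~$N$. The number $p_{n+u}(f_{n+i})$ tends to~$\alpha$ if $i\le u$, and to~$\beta$ if $i>u$. We obtain
\[\alpha\le\max(\theta\alpha,\beta),\]
and therefore $\alpha\le\beta$.

Now take $j=v$ and $m=n+v-1$. The number $p_{n+v-1}(f_{n+i})$ tends to~$\alpha$ if $i<v$, and to~$\beta$ if $i\ge v$. We obtain
\[\beta\le\max(\alpha,\theta\beta),\]
and therefore $\beta\le\alpha$.
\end{proof}

\begin{rem}
Looking at the first or last coefficient of maximal size is the usual device in the proof of Gauss's lemma. The principle that an array of absolute values can force linear independence is also familiar in tropical geometry, where it gives the inequality between tropical rank and Kapranov rank (\cite{DSS}, \S4).
\end{rem}

\section{Sequences in spectra}\label{sec:spectra}

We now treat affinoid spaces. Only the size of their algebras matters.

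\begin{defi}
A Banach $k$-algebra is \textbf{of countable type} if it is the closure of the union of an increasing sequence of finite-dimensional $k$-vector subspaces.
\end{defi}

By~(B), every $k$-affinoid algebra is of countable type: take the images of the spaces of polynomials of degree at most~$d$.

\begin{defi}
A topological space is \textbf{Fr\'echet--Urysohn} if, whenever a point~$x$ lies in the closure~$\bar A$ of a subset~$A$, some sequence in~$A$ converges to~$x$.
\end{defi}

\begin{prop}\label{prop:spectra}
Let $\As$ be a Banach $k$-algebra of countable type. Then $\Mc(\As)$ is Fr\'echet--Urysohn.
\end{prop}

\begin{proof}
Let $E_1\subset E_2\subset\cdots$ be finite-dimensional subspaces of~$\As$ with dense union. For $d\ge1$, set
\[B_d=\{f\in E_d : \|f\|\le d\}.\]
The $B_d$ have the same union as the~$E_d$. Let $A\subset\Mc(\As)$ and $x\in\bar A$.

Set $a_0=x$ and $F_0=\emptyset$. We construct by induction finite subsets $F_1\subset F_2\subset\cdots$ of~$\As$ and points $a_1,a_2,\dots$ of~$A$ such that, for every $n\ge1$:
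\begin{enumerate}[(i)]
\item for all $d\le n$ and $f\in B_d$, there is $g\in F_n\cap B_d$ such that
\[\bigl|\,|g(a_m)|-|f(a_m)|\,\bigr|\le 1/n\qquad\text{for } 0\le m<n\,;\]
\item for all $g\in F_n$, we have $\bigl|\,|g(a_n)|-|g(x)|\,\bigr|<1/n$.
\end{enumerate}

Suppose that $a_0,\dots,a_{n-1}$ and $F_{n-1}$ are known. For each $d\le n$, the map
\[f\mapsto(|f(a_0)|,\dots,|f(a_{n-1})|)\]
sends $B_d$ into $[0,d]^n$. Cut this cube into finitely many cubes of side~$1/n$. For each small cube that meets the image, choose one element of~$B_d$ that is sent into it. Adding all these elements to $F_{n-1}$ gives a finite set~$F_n$ satisfying~(i). Since $F_n$ is finite, (ii) only asks that $a_n$ lie in a certain neighbourhood of~$x$. This neighbourhood meets~$A$, so we can choose~$a_n$.

Let us show that $(a_n)$ tends to~$x$. Fix $d\ge1$ and $f\in B_d$. Set $\alpha=|f(x)|$, and let $\beta$ be a cluster value of the bounded sequence $(|f(a_n)|)_n$. Choose integers $d\le n_0<n_1<\cdots$ such that $|f(a_{n_j})|$ tends to~$\beta$. For each~$i$, let $g_i\in F_{n_i}\cap B_d$ be the element that (i) associates with~$f$ at step~$n_i$.

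If $j\ge i$, then $g_i\in F_{n_j}$. By~(ii) at step~$n_j$, and by~(i) with $m=0$, we have
\[\bigl|\,|g_i(a_{n_j})|-\alpha\,\bigr|\le\frac1{n_j}+\frac1{n_i}.\]
If $j<i$, then (i) with $m=n_j$ gives
\[\bigl|\,|g_i(a_{n_j})|-\beta\,\bigr|\le\frac1{n_i}+\bigl|\,|f(a_{n_j})|-\beta\,\bigr|.\]
Lemma~\ref{lem:limits} therefore applies to the vectors~$g_i$ of~$E_d$ and to the seminorms $g\mapsto|g(a_{n_j})|$. It yields $\beta=\alpha$. Consequently, $|f(a_n)|$ tends to~$|f(x)|$.

Finally, let $h\in\As$. For every $f\in\bigcup_d B_d$ and every $y\in\Mc(\As)$, the numbers $|h(y)|$ and $|f(y)|$ differ by at most $\|h-f\|$. Hence
\[\limsup_{n\to\infty}\,\bigl|\,|h(a_n)|-|h(x)|\,\bigr|\le2\,\|h-f\|.\]
By density, the left-hand side is zero. Thus $(a_n)_{n\ge1}$ converges to~$x$.
\end{proof}

\section{Consequences for the topology of analytic spaces}\label{sec:topo}

The main theorem of~\cite{Poineau} now follows at once.

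\begin{thm}[Poineau]\label{thm:FU}
Let $X$ be a $k$-analytic space. Then $X$ is Fr\'echet--Urysohn.
\end{thm}

\begin{proof}
Let $A\subset X$ and $x\in\bar A$. Choose $V_1,\dots,V_s$ as in~(A). Their union is a neighbourhood of~$x$, so $x$ lies in the closure of $\bigcup_i(A\cap V_i)$. As this union is finite, $x$ lies in the closure of some $A\cap V_i$. By Proposition~\ref{prop:spectra}, a sequence in $A\cap V_i$ converges to~$x$ in~$V_i$, hence in~$X$.
\end{proof}

In particular, a subset of~$X$ is closed as soon as it contains all the limits of its sequences.

\begin{cor}
In a $k$-analytic space~$X$, every cluster point of a sequence is the limit of a subsequence. In particular, compact subsets of~$X$ are sequentially compact.
\end{cor}

\begin{proof}
First note that the points of~$X$ are closed. Indeed, if $x\in\overline{\{y\}}$, then $y$ lies in one of the subspaces~$V_i$ that (A) attaches to~$x$. This subspace is Hausdorff and contains~$x$, so $y=x$.

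Let $x$ be a cluster point of a sequence~$(a_n)$. If $a_n=x$ for infinitely many~$n$, we are done. Otherwise, we discard finitely many terms and assume that $a_n\ne x$ for all~$n$. By Theorem~\ref{thm:FU}, there are indices~$n_j$ such that $a_{n_j}$ tends to~$x$. Each $X\setminus\{a_n\}$ is a neighbourhood of~$x$, so each index~$n$ occurs only finitely often among the~$n_j$. We may therefore extract a strictly increasing sequence from~$(n_j)$.

The last assertion follows, since every sequence in a compact set has a cluster point in that set.
\end{proof}

It remains to prove angelicity. As usual, paracompact spaces are Hausdorff by definition.

\begin{defi}
A subset~$A$ of a Hausdorff space~$Y$ is \textbf{relatively $\omega$-compact} in~$Y$ if every sequence in~$A$ has a cluster point in~$Y$. The space~$Y$ is \textbf{angelic} if the closure in~$Y$ of any such subset~$A$ is compact and consists of limits of sequences in~$A$.
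\end{defi}

\begin{thm}[Poineau]
Let $X$ be a paracompact $k$-analytic space and let $Y$ be a subset of~$X$. Then $Y$ is angelic.
\end{thm}

\begin{proof}
Let $A$ be relatively $\omega$-compact in~$Y$, and let $\bar A$ be its closure in~$X$. By Theorem~\ref{thm:FU}, any $x\in\bar A$ is the limit of a sequence in~$A$. This sequence has a cluster point in~$Y$, which must be~$x$ because $X$ is Hausdorff. Hence $\bar A\subset Y$. So $\bar A$ is also the closure of~$A$ in~$Y$, and it consists of limits of sequences in~$A$.

Let us check that $\bar A$ is compact. By~(A), the space~$X$ is locally compact. Being paracompact, it has a locally finite open cover $(U_i)_{i\in I}$ whose members have compact closures. Suppose that $A$ meets $U_{i_n}$ for pairwise distinct indices $i_0,i_1,\dots$, and choose $a_n\in A\cap U_{i_n}$. By local finiteness, the sequence $(a_n)$ has no cluster point in~$X$, which is a contradiction. Thus $A$ is covered by finitely many~$U_i$, and $\bar A$ is compact.
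\end{proof}

\end{document}
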